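\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\LS}{LS}

\begin{document}

\begin{abstract}
Hamaker and Young proved that the Little map sends a reduced word to its Edelman-Greene recording tableau.
We give a short proof, based on a more general fact: if one reduced word is obtained from another by adding $0$ or $1$ to each letter, then the two have the same recording tableau.
This fact is checked on a single row, without Coxeter-Knuth moves.
We also obtain a short proof of Lam's conjecture on Little bumps.
\end{abstract}

\title{Edelman-Greene insertion and the Little map, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
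\maketitle

\section{Introduction}
\label{sec:introduction}

\subsection{Preliminaries}
This paper concerns two algorithms that turn a reduced word into a standard Young tableau.
Write $s_i$ for the transposition $(i\ i{+}1)$.
A word $w=w_1\dots w_m$ in the positive integers is a \emph{reduced word} of the permutation $\sigma=s_{w_1}\cdots s_{w_m}$ if no shorter word has the same product.
Equivalently, $m$ is the number of inversions of $\sigma$.
A reduced word stays reduced when we reverse it, pass to a consecutive subword, or add $1$ to every letter.
We denote the result of the last operation by $w+1$.

Stanley~\cite{stanley} showed that the reduced words of $n\dots21$ are equinumerous with standard Young tableaux of staircase shape.
Edelman and Greene~\cite{eg} explained this, and treated all permutations, with an insertion algorithm that takes $w$ to an insertion tableau $P(w)$ and a recording tableau $Q(w)$.
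Little~\cite{little} found a second approach, modeled on a recurrence of Lascoux and Sch\"utzenberger~\cite{ls}.
His algorithm alters $w$ by a series of \emph{Little bumps} until its permutation has a single descent, and then reads off a standard Young tableau $\LS(w)$.

\subsection{Results}
Little conjectured in the appendix of~\cite{garsia} that the two algorithms agree on reduced words of $n\dots21$.
Hamaker and Young proved that they always agree.

\begin{theorem}[Hamaker-Young~\cite{hy}]
\label{thm:main}
For every reduced word $w$, we have $Q(w)=\LS(w)$.
\end{theorem}

The main point is that Little bumps preserve $Q$.
We show that this has almost nothing to do with how a bump chooses the letters it changes.
For integers $x$ and $x'$, write
\[
x\preceq x' \quad\text{if}\quad x'-x\in\{0,1\}.
\]
For two words of equal length, or two tableaux of equal shape, $\preceq$ means that this relation holds entry by entry.
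(The relation is not transitive.)

\begin{theorem}
\label{thm:stable}
Let $v$ and $w$ be reduced words with $v\preceq w$. Then
\[
Q(v)=Q(w)\qquad\text{and}\qquad P(v)\preceq P(w).
\]
\end{theorem}

The proof runs the two insertions side by side and observes that each row passes the relation $\preceq$ on to the next.
A word and its image under a Little bump are related by $\preceq$ in one order or the other, so Theorem~\ref{thm:main} reduces to a direct calculation for permutations with one descent.

Say that two reduced words \emph{communicate} if they are joined by a chain of Little bumps, each traversed in either direction.
Our argument also gives the second main result of~\cite{hy}, which was conjectured by Lam~\cite[Conjecture 2.5]{lam}.

\begin{theorem}[Hamaker-Young~\cite{hy}]
\label{thm:lam}
Two reduced words communicate exactly when they have the same recording tableau.
\end{theorem}

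\subsection{Earlier work}
The proof in~\cite{hy} first shows that a bump preserves $Q$ when $w$ is the column reading word of a tableau.
It then reaches all other words by Coxeter-Knuth moves.
This requires the Edelman-Greene description of the fibers of $P$, a case analysis of how each move changes $Q$, a second case analysis showing that moves commute with bumps, and a proof that bumps do not alter the effect of a move on $Q$.
Analogous theorems have since been proved for signed permutations~\cite{bhry} and for involution words~\cite{marberg}.
We know of no earlier proof of Theorem~\ref{thm:main} that avoids Coxeter-Knuth moves.
Here Lemma~\ref{lem:compare} replaces all of the steps just listed.

The closest precedents for Theorem~\ref{thm:stable} are Corollary 2.2 and Lemma 4.3 of~\cite{hy}.
These use the fact that a bump moves each letter by at most one, to control descents and column reading words respectively.
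We have not found the statement for arbitrary reduced words in the literature.
The supporting lemmas below are known: Lemmas~\ref{lem:row} and~\ref{lem:reduced} go back to Edelman and Greene, Lemma~\ref{lem:once} to Little, and Lemma~\ref{lem:grass} to Hamaker and Young.
We prove all of them.
Beyond elementary facts about permutations, the only result we quote is Little's theorem that his algorithm is well defined and terminates, which is needed even to state Theorem~\ref{thm:main}.

\subsection{Structure of the paper}
Section~\ref{sec:maps} defines the two maps and establishes the basic properties we use.
Section~\ref{sec:compare} contains the new idea, and proves Theorem~\ref{thm:stable}.
In Section~\ref{sec:results} we deduce Theorems~\ref{thm:main} and~\ref{thm:lam}.

\section{The Two Algorithms}
\label{sec:maps}

\subsection{Edelman-Greene insertion}
A letter $x$ is inserted into a row $R=r_1\dots r_l$ as follows.
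If no entry of $R$ exceeds $x$, append $x$ to $R$.
Otherwise the leftmost entry $y>x$ is \emph{bumped}, and $x$ takes its place, with one exception: if $y=x+1$ and the entry before $y$ is $x$, then $y$ is bumped but the row is left as it was.
To insert $x$ into a tableau, insert it into the first row, insert the bumped letter into the second row, and continue until some letter is appended to a (possibly empty) row.

As in~\cite{hy}, words are inserted from right to left.
Thus we begin with the empty tableau and insert $w_{m+1-s}$ at \emph{time} $s$, for $s=1,\dots,m$.
The final tableau is $P(w)$, and $Q(w)$ has entry $s$ in the cell created at time $s$.

For reduced words, the rule and its exception can be written as one formula.

\begin{lemma}
\label{lem:row}
Let $R=r_1\dots r_l$ be strictly increasing, and suppose the word $Rx$ is reduced.
Let $j$ be the least index with $r_j\ge x$, or $j=l+1$ if there is none.
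\begin{enumerate}
\item[(a)] If $j\le l$ and $r_j=x$, then $j<l$ and $r_{j+1}=x+1$.
\item[(b)] Inserting $x$ into $R$ sets the $j$th entry equal to $x$ and changes no other entry. A letter is bumped if and only if $j\le l$, and that letter is $\max(r_j,x+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, the last letter of $Rx$ would commute past $r_l,\dots,r_{j+1}$ and cancel $r_j$.
Part (b) restates the insertion rule in the cases $j=l+1$, $r_j>x$ and $r_j=x$.
By (a), the last of these is the exceptional case.
\end{proof}

The hypotheses of Lemma~\ref{lem:row} hold whenever we need them.

\begin{lemma}
\label{lem:reduced}
Insert the letters of a reduced word $x_1\dots x_m$, in this order, into an initially empty row.
Whenever a letter $x$ arrives, the current row $R$ is strictly increasing and $Rx$ is reduced.
The bumped letters, in order, form a reduced word.
\end{lemma}

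\begin{proof}
Suppose $R$ and $x$ are as in Lemma~\ref{lem:row}.
The new row $\widetilde R$ is strictly increasing by (b).
If a letter $y$ is bumped, then $Rx$ and $y\widetilde R$ have the same product.
To see this, commute $x$ to the left through $Rx$ until it follows $y$.
If $r_j=x$, replace $x(x+1)x$ by $(x+1)x(x+1)$.
In either case there is now a letter $y$ in the $j$th place, and it commutes past $r_{j-1},\dots,r_1$, all of which are less than $x$.

By induction on $s$, if the first $s$ insertions bump $y_1,\dots,y_p$ and leave the row $R$, then
\[
y_1\dots y_p\,R\,x_{s+1}\dots x_m
\]
has the same length and product as $x_1\dots x_m$.
It is therefore reduced, and so are its consecutive subwords $Rx_{s+1}$ and $y_1\dots y_p$.
\end{proof}

\subsection{Grassmannian words}
The \emph{wiring diagram} of $w_1\dots w_m$ has wires running horizontally at \emph{levels} $1,2,\dots$, numbered from the top.
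At \emph{position} $t$, the wires at levels $w_t$ and $w_t+1$ cross.
If each wire is labeled by its level at the left end, then the labels at the right end, read downward, spell $\sigma_1\sigma_2\dots$.
The word is reduced exactly when no two wires cross twice.
In that case, the pairs of wires that cross are the pairs of values that are out of order in $\sigma$.

A reduced word is \emph{Grassmannian} if its permutation $\sigma$ has at most one descent.
Let $w$ be such a word, with descent $\sigma_k>\sigma_{k+1}$.
Let $A_i$ and $B_j$ be the wires whose right ends are at levels $k+1-i$ and $k+j$, for $i,j\ge1$.
Every crossing is between some $A_i$ and some $B_j$.
If these two cross at position $t$, the tableau $\Tab(w)$ has entry $m+1-t$ in cell $(i,j)$, that is, in row $i$ and column $j$.
The empty word is given the empty tableau.

Follow the diagram from right to left.
The $A$'s keep their relative order, and so do the $B$'s.
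Hence $A_i$ crosses an initial segment of $B_1,B_2,\dots$ in that order, dropping one level each time, and $B_j$ crosses an initial segment of $A_1,A_2,\dots$ in that order.
So $\Tab(w)$ is a standard Young tableau.
Moreover $A_i$ has reached level $k+j-i$ when it meets $B_j$, which gives
\begin{equation}
\label{eq:content}
w_{m+1-s}=k+j-i\qquad\text{when $s$ lies in cell $(i,j)$ of $\Tab(w)$.}
\end{equation}

\subsection{Little bumps and the Little map}
Let $D$ be the diagram of a reduced word, with one extra blank position.
Fill the blank with a crossing of two adjacent wires $a$ and $c$.
This exchanges the values $a$ and $c$ in the permutation.
If the two wires do not cross in $D$, the number of inversions goes up, so the new word is reduced.
If they do cross in $D$, the new word is not reduced, but erasing their old crossing leaves a reduced word of the original permutation.

Now let $w$ be a reduced word that remains reduced when $w_t$ is deleted.
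The \emph{Little bump} at $t$ starts from $w$ and $t_1=t$, and performs the following step for $k=1,2,\dots$.
\begin{quote}
Let $x_k$ be the current letter at position $t_k$, and let $D_k$ be the diagram of the current word with position $t_k$ left blank.
Decrease this letter to $x_k-1$.
If the wires at levels $x_k-1$ and $x_k$ at position $t_k$ of $D_k$ do not cross in $D_k$, stop.
Otherwise let $t_{k+1}$ be the position at which they cross.
\end{quote}
By the preceding paragraph, each $D_k$ is reduced, and the process stops exactly when the current word is reduced.
To allow for $x_k=1$, we include a wire at level $0$.
It crosses nothing in $D_k$, so the process stops as soon as a letter $0$ appears.
In that event we finish with a \emph{shift}, adding $1$ to every letter.
The resulting reduced word is denoted $w{\uparrow_t}$.

The next lemma shows in particular that a bump terminates.
Its proof follows Little's idea of tracking one wire, and ends with a parity argument.

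\begin{lemma}[{Little~\cite[Lemma 5]{little}}]
\label{lem:once}
The positions $t_1,t_2,\dots$ are distinct.
Consequently $w\preceq w{\uparrow_t}$ if the bump ends with a shift, and $w{\uparrow_t}\preceq w$ if it does not.
\end{lemma}

\begin{proof}
Call the space just to the right of position $g$ the $g$th \emph{gap}.
Let $a$ be the label of the wire at level $x_1$ at position $t_1$ of $D_1$, and let $h_k(g)$ be the level of wire $a$ in gap $g$ of $D_k$.
We claim that $h_k(t_k)=x_k$ for all $k$.

Suppose this holds for $k$ and the bump continues.
Let $c$ be the wire directly above $a$ at position $t_k$ of $D_k$.
It crosses $a$ only at $t_{k+1}$, so it is above $a$ in every gap between positions $t_k$ and $t_{k+1}$.
We obtain $D_{k+1}$ by moving this crossing to position $t_k$, which makes $a$ and $c$ trade routes in exactly those gaps.
Therefore
\begin{equation}
\label{eq:rise}
\begin{aligned}
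h_{k+1}(g)&<h_k(g) &&\text{if gap $g$ lies between positions $t_k$ and $t_{k+1}$,}\\
h_{k+1}(g)&=h_k(g) &&\text{otherwise.}
\end{aligned}
\end{equation}
In $D_{k+1}$ the two wires pass the blank position $t_{k+1}$ at levels $x_{k+1}$ and $x_{k+1}+1$, with $a$ above $c$.
This proves the claim.

Now suppose steps $k<l$ are consecutive visits to the same position $p$.
Then $x_l=x_k-1$, so $h_l(p)=h_k(p)-1$.
But the walk $t_k,t_{k+1},\dots,t_l$ is closed, so it passes over gap $p$ an even number of times.
By~\eqref{eq:rise}, the difference $h_k(p)-h_l(p)$ is either $0$ or at least $2$, a contradiction.
\end{proof}

The \emph{Little map} is defined as follows.
While the word is not Grassmannian, apply the bump at the crossing that corresponds to the lexicographically last inversion of its permutation, where inversions are pairs $i<j$ with $\sigma_i>\sigma_j$.
Little~\cite{little}, building on~\cite{ls}, proved that these bumps are defined and lead from any reduced word $w$ to a Grassmannian word $u$ in finitely many steps.
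One sets $\LS(w)=\Tab(u)$.

\section{Inserting two nearby words}
\label{sec:compare}

\subsection{A single row}
Everything rests on the following comparison.

\begin{lemma}
\label{lem:compare}
Let $R\preceq R'$ be strictly increasing rows and let $x\preceq x'$ be letters, with $Rx$ and $R'x'$ reduced.
Insert $x$ into $R$ and $x'$ into $R'$.
Then the new rows satisfy $\widetilde R\preceq\widetilde R'$.
Either neither insertion bumps a letter, or both do and the bumped letters satisfy $y\preceq y'$.
\end{lemma}

\begin{proof}
Let $l$ be the common length of the rows, and let $j$ and $j'$ be the indices given by Lemma~\ref{lem:row}.
Insertion commutes with adding $1$ to all letters, and $z\preceq z'$ is equivalent to $z'\preceq z+1$.
So replacing $(R,x;R',x')$ by $(R',x';R+1,x+1)$ gives an equivalent statement in which $j$ and $j'$ are exchanged.
We may therefore assume $j\le j'$.

Suppose $j=j'$.
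The letters $x\preceq x'$ are written in the same place, so $\widetilde R\preceq\widetilde R'$.
If $j=l+1$, nothing is bumped.
Otherwise
\[
y=\max(r_j,x+1)\preceq\max(r'_j,x'+1)=y'.
\]

Suppose $j<j'$. Then $j\le l$ and
\[
x\le r_j\le r'_j<x'\le x+1,
\]
which forces $r_j=r'_j=x$ and $x'=x+1$.
Lemma~\ref{lem:row}(a) gives $j<l$ and $r_{j+1}=x+1$.
Hence $r'_{j+1}\in\{x+1,x+2\}$ and $j'=j+1$.
By Lemma~\ref{lem:row}(b), the bumped letters are $y=x+1$ and $y'=x+2$.
Both new rows have $x,x+1$ in places $j,j+1$, and their other entries are unchanged.
\end{proof}

\subsection{The whole tableau}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Insert $v$ and $w$ simultaneously.
We show by induction on $i$ that the two $i$th rows receive letters at the same times, and that the two sequences of letters received are reduced words related by $\preceq$.
For $i=1$ these sequences are the reverses of $v$ and $w$.

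Assume the statement for $i$.
The two $i$th rows start out empty, and by Lemma~\ref{lem:reduced} we can apply Lemma~\ref{lem:compare} at each arrival in turn.
So the rows remain related by $\preceq$, and at each arrival they either both grow or both bump letters, these being related by $\preceq$.
The bumped letters form reduced words by Lemma~\ref{lem:reduced}, which proves the statement for $i+1$.

We have seen that, for every $i$, the two $i$th rows grow at the same times and end up related by $\preceq$.
This says that $Q(v)=Q(w)$ and $P(v)\preceq P(w)$.
\end{proof}

Lemma~\ref{lem:once} now gives the invariance theorem of~\cite[Theorem 4.4]{hy}.

\begin{corollary}
\label{cor:bump}
Every Little bump satisfies $Q(w{\uparrow_t})=Q(w)$.
\end{corollary}

\begin{example}
Let $w=21232$.
The bump at position $5$ passes through $21231$, $11231$ and $10231$, and a shift gives $w{\uparrow_5}=21342$.
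The two insertions are shown below, with rows separated by slashes.
\[
\begin{array}{c|ccccc}
\text{time}&1&2&3&4&5\\ \hline
21232&2&23&23/3&13/2/3&12/23/3\\
21342&2&24&23/4&13/2/4&12/23/4
\end{array}
\]
The case $j<j'$ of Lemma~\ref{lem:compare} occurs in the first row at time $3$.
Both words have recording tableau $12/35/4$.
The Little map instead bumps $w$ at position $3$.
This produces the Grassmannian word $31243$, and $\Tab(31243)=12/35/4$ as well.
\end{example}

\section{Proof of the Main Results}
\label{sec:results}

\subsection{The Grassmannian case}
As observed in~\cite[Lemma 4.1]{hy}, each letter of a Grassmannian word travels straight down one column.

\begin{lemma}
\label{lem:grass}
If $w$ is Grassmannian, then $Q(w)=\Tab(w)$.
\end{lemma}

\begin{proof}
Let $k$ be as in~\eqref{eq:content}.
We show by induction on $s$ that after time $s$ the insertion tableau occupies the cells holding $1,\dots,s$ in $\Tab(w)$, and that each nonempty column $j$, read downward, consists of consecutive integers increasing to $k+j-1$.

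Let $s+1$ lie in cell $(p,q)$ of $\Tab(w)$, so that the next letter inserted is $x=k+q-p$.
Column $q$ currently has $p-1$ cells, and its entry in row $i$ is $x+i$.
If $q>1$, then column $q-1$ has at least $p$ cells, so its entry in row $i\le p$ is at most $x+i-2$.
It follows that for $i=1,\dots,p-1$ in turn, the letter $x+i-1$ enters row $i$, replaces $x+i$ in column $q$, and bumps it.
Finally $x+p-1$ is appended to row $p$, which had length $q-1$.
The new cell is $(p,q)$, and column $q$ now reads $x,x+1,\dots,x+p-1=k+q-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and Lam's conjecture}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be the Grassmannian word that the Little map produces from $w$.
By Corollary~\ref{cor:bump} and Lemma~\ref{lem:grass},
\[
Q(w)=Q(u)=\Tab(u)=\LS(w).\qedhere
\]
\end{proof}

The same equalities show that any sequence of bumps from $w$ to a Grassmannian word yields the tableau $\LS(w)$.
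This is another conjecture of Little settled in~\cite{hy}.

For Lam's conjecture we follow~\cite{hy} in reducing to a minimal Grassmannian word.
We reach that word by keeping track of the letter $1$.

\begin{proof}[Proof of Theorem~\ref{thm:lam}]
Words that communicate have the same recording tableau by Corollary~\ref{cor:bump}.
For the converse, it suffices to show that each nonempty reduced word $w$ communicates with a word that depends only on $Q(w)$.

A bump at position $1$ is always allowed.
If the word does not contain the letter $1$, then by Lemma~\ref{lem:once} this bump involves no shift and lowers the first letter.
Repeating it, we reach a word that contains a $1$.
Every further bump preserves this property: a shift creates a $1$, and if there is no shift then no $1$ was decreased.
Applying the bumps of the Little map, we arrive at a Grassmannian word $u$ that contains a $1$ and has $\Tab(u)=Q(u)=Q(w)$.

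Let $k$ be the descent of the permutation of $u$, and let $r$ be the number of rows of $Q(w)$.
By~\eqref{eq:content}, the smallest letter of $u$ is $k+1-r$, so $k=r$.
Then~\eqref{eq:content} determines every letter of $u$ from $Q(w)$.
\end{proof}

\end{document}
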